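# A short proof of Patterson–Sullivan reconstruction from point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bufetov and Qiu proved that Patterson–Sullivan averages almost surely recover all functions in suitable spaces of harmonic functions from their values on the zeros of the hyperbolic Gaussian analytic function, or on any invariant-intensity point process of small variance. We give a short proof of their theorem, in both its abstract and its hyperbolic form. The main new step is to let the exponent be complex. The error term is then holomorphic, and one area integral controls it up to the critical exponent. The proof needs fewer hypotheses, and gives a full limit in cases where only limits along sequences were known.

## 1. Statements and previous work

### 1.1 Setting

Let $(M,d)$ be a proper metric space with base point $o$ and a nonzero Radon measure $\mu$. Let $X$ be a point process on $M$ with intensity $\mu$ and *small variance*:

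$$\operatorname{Var}\sum_{x\in X}\phi(x)\le C_0\int|\phi|^2\,d\mu\qquad\text{for all compactly supported }\phi\in L^2(\mu).\tag{1}$$

Summing over coordinates extends (1) to functions with values in a Hilbert space $H$.

A function $F\in L^2_{\rm loc}(\mu;H)$ is *harmonic at $z$* if $\int_{B(z,r)}F\,d\mu=\mu(B(z,r))F(z)$ for all $r>0$. It is *positive* if $H$ is real and $F\ge0$ for a vector order in which $-u\le v\le u$ implies $\|v\|\le\kappa\|u\|$, with $\kappa$ a constant. The pointwise order of a real $L^2$ space is an example.

Put $A_k(z)=\{x:k\le d(x,z)<k+1\}$. The Patterson–Sullivan sums and averages [5, 9] are

$$S_F(s,z)=\sum_{k\ge0}\ \sum_{x\in X\cap A_k(z)}e^{-sd(x,z)}F(x),\qquad R_F(s,z)=\frac{S_F(s,z)}{S_1(s,z)}.$$

We call $S_F(s,z)$ *summable* if the series over $k$ converges absolutely. Finally, put

$$G(s)=\int e^{-sd(x,o)}\,d\mu(x),\qquad V(s)=\int e^{-2sd(x,o)}\bigl(1+\|F(x)\|^2\bigr)\,d\mu(x).$$

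**Theorem 1 (abstract form).** *Let $h>0$, let $G$ and $V$ be finite on $(h,\infty)$, and let $F$ be harmonic at $z$. Then almost surely $S_F(s,z)$ is summable for all $s>h$. Moreover:*

**(a)** *If $s_n\to h^+$ and $\sum_nV(s_n)/G(s_n)^2<\infty$, then $R_F(s_n,z)\to F(z)$ almost surely.*

**(b)** *If $\displaystyle\int_0^1\frac{V(h+t)}{G(h+2t)^2}\,\frac{dt}{t}<\infty$, then almost surely $R_F(s,z)\to F(z)$ as $s\to h^+$.*

**(c)** *Suppose $F$ is positive, continuous and harmonic at every point. Then almost surely $\sum_{x\in X}e^{-sd(x,z)}F(x)$ converges unconditionally for all $s>h$ and all $z\in M$. Under the hypothesis of (a) or (b), almost surely the corresponding limit holds for all $z\in M$, locally uniformly.*

### 1.2 Hyperbolic spaces

Now let $h\ge1$ be an integer. Let $M$ be the unit ball of $\mathbb C^h$ (complex hyperbolic space) or of $\mathbb R^{h+1}$ (real hyperbolic space), with $o=0$ and

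$$d(x,0)=\log\frac{1+|x|}{1-|x|}.$$

Write $\varrho(x)=1-|x|^2$ and let $v$ be normalized Lebesgue measure. The invariant measures are $d\mu=\lambda\varrho^{-h-1}dv$, $\lambda>0$. The Poisson kernels are, respectively,

$$P(x,\zeta)=\Bigl(\frac{\varrho(x)}{|1-\langle x,\zeta\rangle|^2}\Bigr)^h\qquad\text{and}\qquad P(x,\zeta)=\Bigl(\frac{\varrho(x)}{|x-\zeta|^2}\Bigr)^h.$$

Here harmonic functions are those annihilated by the invariant Laplacian. We use the textbook facts that they have the mean value property on hyperbolic spheres, that $P(\cdot,\zeta)$ is harmonic, and that $P$ solves the Dirichlet problem; see [7, Ch. 3–4] and [8, Ch. 4–5].

**Theorem 2 (simultaneous reconstruction).** *Let $X$ have invariant intensity and satisfy (1). In the disk, $X$ may be the zero set of $\sum_{n\ge0}g_nx^n$, with $g_n$ independent standard complex Gaussians.*

**(i)** *Let $\mathscr H$ be a Hilbert space of harmonic functions with reproducing kernel $K$, for instance a weighted Bergman space. Suppose that*

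$$I(t):=\int K(x,x)\,\varrho(x)^{t+h-1}\,dv(x)=o(t^{-2})\qquad(t\to0^+).$$

*Fix a countable set $\mathcal D\subset M$ and any sequence $t_n\to0^+$ with $\sum t_n^2I(t_n)<\infty$; such sequences exist. Almost surely, for all $f\in\mathscr H$ and $z\in\mathcal D$, the series $S_f(s,z)$ is summable for every $s>h$, and $R_f(h+t_n,z)\to f(z)$. If $\int_0^1tI(t)\,dt<\infty$, then the full limit $\lim_{s\to h^+}R_f(s,z)=f(z)$ holds.*

**(ii)** *Let $\nu$ be a Borel probability measure on $\partial M$. Almost surely, for all $f=\int P(\cdot,\zeta)g(\zeta)\,d\nu(\zeta)$ with $g\in L^2(\nu)$, and all $z\in M$, the series $\sum_{x\in X}e^{-sd(x,z)}f(x)$ converges absolutely for every $s>h$, and $\lim_{s\to h^+}R_f(s,z)=f(z)$.*

*The limits are uniform over the unit balls of $\mathscr H$ and $L^2(\nu)$. In (ii) they are also locally uniform in $z$.*

### 1.3 What was known

These reconstruction theorems are due to Bufetov and Qiu [1]. Their abstract Theorems 4.2, 4.14 and 4.19 are special cases of Theorem 1, as we check in Section 4. Theorem 2, apart from the full limit in (i) and the local uniformity in (ii), comes from their Theorems 2.3–2.5, 2.7, 5.1, 5.2, 6.1 and 6.2.

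Their later paper [2] treats the Bergman determinantal process on the complex ball. It shows that the growth condition is necessary for mean-square reconstruction of a pluriharmonic function. It also obtains the local uniformity in (ii), using a "sharply tempered" growth condition and an additional maximal estimate. I know of no other proofs.

### 1.4 What is new

The proof is simpler in four ways.

1. **The full limit comes from one area integral.** In [1] it is obtained by finding the exact asymptotics of $G$, choosing a slowly varying sequence of exponents, and interpolating between them in an ordered Banach space. Holomorphy in $s$ replaces all three steps.
2. **No volume estimates enter the abstract proof.** A shift of the exponent, in (3) below, replaces the subexponential envelopes and the covering of annuli.
3. **No integral estimates for the Poisson kernel are needed.** The proof in [1] uses Forelli–Rudin type estimates, averaging over the rotation group, and a mean-growth criterion. We use only $e^{-sd(x,0)}P(x,\zeta)\le1$.
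4. **One inequality, (6), handles all points $z$.** It replaces the double-limit lemma of [1] and the maximal estimate of [2].

The result is also stronger. Part (b) needs no positivity, whereas [1, 2] obtain almost sure reconstruction of general Bergman functions only along sequences. For example, take a fixed $f\in A^2(\mathbb D)$ and $\mathscr H=\mathbb Cf$. Then $I$ is bounded, so for each $z$, almost surely $R_f(s,z)\to f(z)$ as $s\to1^+$. This removes the sequence from [1, Proposition 2.1].

From [1] I keep hypothesis (1), the use of kernel-valued functions, the second-moment argument for (a), and the idea of using positivity to pass from a dense set to all points. Combining second moments with the sub-mean value inequality is a standard device for random analytic functions; see [4, Ch. 2]. The last step of (b) adapts the classical growth estimate for Bergman functions [3].

## 2. Proof of Theorem 1

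We use the sub-mean value inequality for a holomorphic function $u$ with values in a Hilbert space:

$$\|u(s)\|^2\le\frac1{\pi\rho^2}\int_{|w-s|<\rho}\|u(w)\|^2\,d\mathrm{Area}(w).\tag{2}$$

Moving the base point to $z$ changes $G(s)$ and $V(s)$ by factors between $e^{-2sd(o,z)}$ and $e^{2sd(o,z)}$. So, until part (c), we take $o=z$ and write $r(x)=d(x,z)$ and $A_k=A_k(z)$. If $H$ is real, we work in its complexification.

**The error term.** Define entire functions of $s$ by

$$\Delta_k(s)=\sum_{x\in X\cap A_k}e^{-sr(x)}F(x)-F(z)\int_{A_k}e^{-sr}\,d\mu .$$

By harmonicity, the images of the measures $F\,d\mu$ and $F(z)\,d\mu$ under $r$ agree on every interval $[0,R)$, hence on all bounded Borel sets. Therefore $\mathbb E\Delta_k(s)=0$. For $j\le N$ and $h<\tau\le\sigma=\operatorname{Re}s$, hypothesis (1) now gives

$$\mathbb E\Bigl\|\sum_{k=j}^N\Delta_k(s)\Bigr\|^2\le C_0\int_{r\ge j}e^{-2\sigma r}\|F\|^2\,d\mu\le C_0\,e^{-2(\sigma-\tau)j}\,V(\tau).\tag{3}$$

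Let $\rho>0$ and let $L$ be a compact subset of $\{\operatorname{Re}s\ge h+3\rho\}$. Integrate (3), with $j=N=k$ and $\tau=h+\rho$, over the $\rho$-neighbourhood of $L$. By (2) we get $\mathbb E\sup_L\|\Delta_k\|^2=O(e^{-2\rho k})$, so $\sum_k\sup_L\|\Delta_k\|$ has finite expectation.

Thus, almost surely, $\Delta=\sum_k\Delta_k$ converges absolutely and locally uniformly on $\{\operatorname{Re}s>h\}$, and is holomorphic there. Since $G(s)<\infty$, the series $S_F(s,z)$ is summable for all real $s>h$, and

$$S_F(s,z)=G(s)F(z)+\Delta(s).$$

By Fatou's lemma and (3) with $j=0$ and $\tau=\sigma$,

$$\mathbb E\|\Delta(s)\|^2\le C_0V(\operatorname{Re}s).\tag{4}$$

All of this holds for the constant function $1$ too, with the same $V$. So for (a) and (b) it suffices to deduce from (4) that $\Delta/G\to0$. We then have $S_F/G\to F(z)$ and $S_1/G\to1$.

**Proof of (a).** By (4), $\sum_n\|\Delta(s_n)\|^2/G(s_n)^2$ has finite expectation. Its terms therefore tend to $0$ almost surely.

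**Proof of (b).** On the triangle $T=\{h+t+iy:|y|<t<1\}$ put

$$\Phi=\frac{\|\Delta(h+t+iy)\|^2}{t^2\,G(h+2t)^2}.$$

By (4),

$$\mathbb E\int_T\Phi\,dy\,dt\le2C_0\int_0^1\frac{V(h+t)}{G(h+2t)^2}\,\frac{dt}t<\infty,$$

so $\Phi\in L^1(T)$ almost surely. For $0<\varepsilon<1/2$, the disk $D_\varepsilon$ with centre $h+\varepsilon$ and radius $\varepsilon/2$ lies in $T$. On this disk $\frac23t<\varepsilon<2t$. Since $G$ is nonincreasing, this gives $\varepsilon G(h+\varepsilon)\ge\frac23\,t\,G(h+2t)$. Hence, by (2),

$$\frac{\|\Delta(h+\varepsilon)\|^2}{G(h+\varepsilon)^2}\le\frac9\pi\int_{D_\varepsilon}\Phi\,dy\,dt .$$

The right side tends to $0$ with $\varepsilon$, because the area of $D_\varepsilon$ does.

**Proof of (c).** For finite sums with real coefficients $|b_x|\le a_x$, positivity gives

$$\Bigl\|\sum b_xF(x)\Bigr\|\le\kappa\Bigl\|\sum a_xF(x)\Bigr\|.\tag{5}$$

Fix a configuration for which the conclusions already proved hold, for $F$ and $1$, at every point $w$ of a countable dense set. If $d(z,w)\le\delta$, the weights $e^{-sd(x,z)}$ and $e^{-sd(x,w)}$ differ by a factor of at most $e^{s\delta}$. By (5), for every finite $Y\subset X\setminus B(w,N)$,

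$$\Bigl\|\sum_{x\in Y}e^{-sd(x,z)}F(x)\Bigr\|\le\kappa e^{s\delta}\sum_{k\ge N}\Bigl\|\sum_{x\in X\cap A_k(w)}e^{-sd(x,w)}F(x)\Bigr\|\xrightarrow[N\to\infty]{}0 .$$

This is the Cauchy criterion for unconditional convergence.

The normalized weights at $z$ and $w$ differ by a factor of at most $e^{2s\delta}$. Applying (5) to their difference and passing to the limit, we get

$$\|R_F(s,z)-R_F(s,w)\|\le\kappa\,(e^{2s\delta}-1)\,\|R_F(s,w)\|.\tag{6}$$

So, along $s_n$ in case (a) and as $s\to h^+$ in case (b),

$$\limsup\ \sup_{z\in B(w,\delta)}\|R_F(s,z)-F(z)\|\le\kappa(e^{2h\delta}-1)\|F(w)\|+\sup_{z\in B(w,\delta)}\|F(z)-F(w)\|.$$

Cover a given compact set by finitely many such balls and let $\delta\to0$. Since $F$ is bounded and uniformly continuous on bounded sets, the claim follows. ∎

## 3. Proof of Theorem 2

We have

$$\varrho(x)/4\le e^{-d(x,0)}\le\varrho(x),\qquad\int\varrho^{t-1}dv\asymp 1/t\quad(0<t\le2),\tag{7}$$

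the second relation by polar coordinates. Hence $G(h+t)\asymp1/t$ for $0<t\le 2$.

**(i)** Assume $\mathscr H\ne0$ and put $F(x)=K(\cdot,x)$, so that $\langle f,F(x)\rangle=f(x)$ and $\|F(x)\|^2=K(x,x)$. The map $F$ is weakly continuous on a separable space, hence strongly measurable. By (7), for $0<t\le1$,

$$V(h+t)\lesssim1+I(2t)\lesssim I(t)<\infty,$$

since $I$ is nonincreasing and $I(1)>0$. Pairing with each $f\in\mathscr H$ shows that $F$ is harmonic at every point.

The two conditions on $I$ thus imply the hypotheses of Theorem 1(a) and (b), respectively. Apply that theorem to $F$ at each $z\in\mathcal D$, and pair the result with $f$.

**(ii)** Put $F(x)=P(x,\cdot)\in L^2(\nu;\mathbb R)$. This map is positive, continuous and harmonic at every point. Both $|1-\langle x,\zeta\rangle|$ and $|x-\zeta|$ are at least $1-|x|$, which gives Harnack's bound $P(x,\zeta)\le e^{hd(x,0)}$. For $s>h$ the function $e^{-sd(x,0)}P(x,\zeta)$ therefore takes values in $[0,1]$, and

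$$\int\bigl(e^{-sd(x,0)}P(x,\zeta)\bigr)^2d\mu(x)\le\int e^{-sd(x,0)}P(x,\zeta)\,d\mu(x)=G(s).$$

The equality is the mean value property together with $P(0,\zeta)=1$. Integrating against $\nu$ gives $V\le2G$, so the integrand in Theorem 1(b) is bounded.

Apply (b) and (c) to $F$, and integrate the result against $g\,d\nu$. The resulting scalar series converge unconditionally, hence absolutely.

**The Gaussian zeros satisfy the hypotheses.** Let $(e_n)$ be the orthonormal basis of monomials of the Bergman space $A^2\subset L^2(v)$ of the complex ball. Its kernel is

$$\mathcal K(x,y)=\sum_n e_n(x)\overline{e_n(y)}=(1-\langle x,y\rangle)^{-h-1}.$$

The determinantal process with kernel $\mathcal K$ has the invariant intensity $d\mu=\mathcal K(x,x)\,dv$. Its two-point function is $\mathcal K(x,x)\mathcal K(y,y)-|\mathcal K(x,y)|^2$. Expanding $|\mathcal K|^2$ gives the standard identity

$$\operatorname{Var}\sum_{x\in X}\phi(x)=\int|\phi|^2d\mu-\sum_{j,n}|\langle\phi e_j,e_n\rangle|^2=\sum_j\operatorname{dist}_{L^2(v)}(\phi e_j,A^2)^2.\tag{8}$$

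So (1) holds with $C_0=1$. By the Peres–Virág theorem [6], for $h=1$ this process is the zero set of $\sum g_nx^n$. ∎

## 4. The statements of [1] are recovered in full

**The abstract theorems.** The hypotheses of [1, §4] include

$$\mu(B(o,r))\le U(r)e^{hr},\qquad\int_{A_k(o)}\|F\|^2d\mu\le\Lambda(k)e^{2hk},$$

with $U$ and $\Lambda$ subexponential. Summing over annuli shows that $G$ and $V$ are finite on $(h,\infty)$.

The conditions in [1] use $\|F\|^2$ where our $V$ has $1+\|F\|^2$. Except in the trivial case $F=0$, this makes no difference: near $s=h$ the added term is at most $G(2h)$, while the other term is bounded away from zero. Thus Theorem 4.2 of [1] follows from (a). Its version for positive functions and all $z$, Theorem 4.14, follows from (a) and (c).

Theorem 4.19 of [1] asserts the full limit for positive $F$ under two further assumptions:

- $\mu(B(o,r))\sim cr^be^{hr}$ for some $c>0$ and $b\ge0$;
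- $\sum\varepsilon_n^{2+2b}V(h+\varepsilon_n)<\infty$ for some $\varepsilon_n\downarrow0$ with $\varepsilon_{n+1}/\varepsilon_n\to1$.

The first gives, for small $t$,

$$G(h+t)=(h+t)\int_0^\infty e^{-(h+t)r}\mu(B(o,r))\,dr\gtrsim t^{-1-b}.$$

So the part of the integral in (b) over $[\varepsilon_{n+1},\varepsilon_n]$ is $O(\varepsilon_n^{2+2b}V(h+\varepsilon_{n+1}))$. This is summable by the second assumption, and (b) and (c) apply.

**Kernel-valued statements and harmonic measure.** The vector-valued assertions in [1, Theorems 5.1, 5.2, 6.1, 6.2] are what Section 3 proves for $F$ before pairing.

Theorems 5.2 and 6.2 also state that the Patterson–Sullivan measures converge weakly to harmonic measure. To see this, let $\phi\in C(\overline M)$ and let $u$ be the Poisson integral of $\phi|_{\partial M}$. The function $\phi-u$ tends to $0$ at the boundary and $S_1(s,z)\to\infty$, so $R_{\phi-u}(s,z)\to0$. Theorem 2(ii), with $\nu$ the surface measure, then gives $R_\phi(s,z)\to u(z)$.

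**Non-invariant intensities.** Theorems 2.8, 5.3 and 6.3 of [1] concern processes that satisfy (1) with intensity $\lambda\varrho^{-\beta-1}dv$. The function space is the Bergman space with weight $\varrho^\alpha$, where $\alpha>-1$ and $\beta\ge\alpha+h+1$. Its kernel satisfies

$$K(x,x)\lesssim\varrho^{-\alpha-h-1}\le\varrho^{-\beta};$$

see [10, Ch. 2] and [8, Ch. 10]. In the averages at $z$, each point carries the mass $q=(\varrho/\varrho\circ\varphi_z)^{\beta-h}$, where $\varphi_z$ is the standard isometric involution exchanging $0$ and $z$.

The proof of Theorem 1 is unchanged when the points carry such masses. By (7) and the triangle inequality, $q\asymp1$ for fixed $z$. So the weighted process satisfies (1) with respect to its own intensity

$$(\varrho\circ\varphi_z)^{h-\beta}\,\lambda\varrho^{-h-1}dv.$$

This measure is radial about $z$, so $F(x)=K(\cdot,x)$ is harmonic at $z$ for it. By (7), $G(\beta+t)\asymp1/t$ and $V(\beta+t)\lesssim1/t$. Theorem 1(b), with critical exponent $\beta$, gives all three theorems, with the full limit $s\to\beta^+$ in place of a sequence.

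## Appendix. The companion impossibility theorem

Bufetov and Qiu also show that radial averages cannot recover the whole unit ball of $A^2$ in mean square [1, Theorem 2.2 and Proposition 7.1]. This is not needed above, but (8) gives a short proof that avoids their contour integrals and double-integral estimates.

**Proposition.** *Let $X$ be the determinantal process with kernel $\mathcal K$. Let $W\ge0$ be bounded, radial and compactly supported, with $N=\int W\,d\mu>0$. Define a functional on $A^2$ by*

$$L_zf=N^{-1}\sum_{x\in X}W(\varphi_z(x))f(x)-f(z).$$

*Then $\mathbb E\|L_z\|^2\ge c_z>0$, with $c_z$ independent of $W$.*

*Proof.* The law of $X$ is invariant under $\varphi_z$, by the transformation rule for the Bergman kernel. Composition with $\varphi_z$ is a bounded involution of $A^2$. So we may take $z=0$.

Put $\Sigma^2=N^2\,\mathbb E\|L_0\|^2=\operatorname{Var}\sum_xW(x)\mathcal K(\cdot,x)$. Applying (8) to each coordinate gives

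$$\Sigma^2=\sum_{n,j}\operatorname{dist}(W\overline{e_n}e_j,A^2)^2.$$

If $\deg e_n>\deg e_j$, the rotations $x\mapsto e^{i\theta}x$ show that $W\overline{e_n}e_j\perp A^2$. The term $n=j=0$ equals $\|W-m\|_2^2$, where $m=\int W\,dv$ and norms are taken in $L^2(v)$.

Write $k(x)=\mathcal K(x,x)=\sum_ak_a(x)$, where $k_a=\sum_{\deg e_n=a}|e_n|^2=\binom{a+h}{h}|x|^{2a}$. Since $k_{a+1}\ge|x|^2k_a$,

$$\sum_{a>b}k_ak_b\ge|x|^2\sum_{a\ge b}k_ak_b\ge\tfrac12|x|^2k^2.$$

Keeping only the terms identified above, we obtain

$$\Sigma^2\ge\tfrac12\bigl\||x|Wk\bigr\|_2^2+\|W-m\|_2^2 .$$

As $k\ge1$ and $\int|x|^2dv\ge\frac12$, it follows that

$$m/\sqrt2\le\bigl\||x|W\bigr\|_2+\|W-m\|_2\le(\sqrt2+1)\Sigma.$$

Bernoulli's inequality gives $k\le1+(h+1)|x|^2k$. Therefore

$$N=\int Wk\,dv\le m+(h+1)\bigl\||x|Wk\bigr\|_2\le(2h+5)\Sigma,$$

that is, $\mathbb E\|L_0\|^2\ge(2h+5)^{-2}$. ∎
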